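\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Reduced spin density matrices in all inertial frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We determine, for arbitrary spin, what the reduced spin density matrices assigned to a massive particle by all inertial observers reveal about its state. For spin one-half they fix the wave function up to a momentum-dependent phase. For every spin $j\geq 1$, on the contrary, there are normalizable pure states which are exactly unpolarized in all inertial frames at once. We also find the sharp threshold for a boost to turn a fully polarized spin into an exactly unpolarized one; for spin one-half the Lorentz factor must exceed $3$.
\end{abstract}
\newpage

The spin state of a massive particle, obtained by tracing out the momentum, depends on the observer. Peres, Scudo and Terno \cite{PST} showed that it has no transformation law of its own and that boosts change its entropy (see \cite{PT} for a review). Li and Du \cite{LD} related the loss of purity to localization. Gonera, Kosi\'nski and Ma\'slanka \cite{GKM} computed the transformed Bloch vector for spin one-half and showed that a pure spin state can be brought arbitrarily close to the unpolarized one. Their construction involves one observer, and the polarization vanishes only in the limit of infinite boost and infinite energy.

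Later, Jordan, Shaji and Sudarshan \cite{JSS} used states with two momentum values to show that every boost removes the polarization of some spin density matrices. Churilov \cite{Ch} described the qubit channels which one boost produces from inversion-symmetric transverse momenta. These works fix the boost and study its action on a class of states. There are also covariant substitutes for the reduced density matrix \cite{CR}; we keep the usual one, which refers to the canonical spin.

In this note we consider any spin $j\geq\frac12$ and all observers together. We derive a general formula for the transformed spin multipoles and, from it, a necessary and sufficient condition for two states to have the same spin density matrix in every frame. Three applications follow. First, for spin one-half these matrices determine the wave function up to a momentum-dependent phase. Second, the limiting result of \cite{GKM} is replaced by an exact one, with the best possible finite boost, for every spin. Finally, we prove that a particle in a pure state can be totally unpolarized for \emph{every} inertial observer if and only if $j\geq1$.

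Let $N=2j+1$, let $D$ be the spin-$j$ representation of $SU(2)$ and let $J=(J_1,J_2,J_3)$ be its generators. A pure state of a particle of mass $m>0$ is a wave function $a(p)\in\mathbb C^N$, normalized with the measure $d^3\vec p/2p^0$. An element $A\in SL(2,\mathbb C)$, with Lorentz matrix $\Lambda$, acts by
\begin{equation}
a'(\Lambda p)=D(w)\,a(p),\qquad w=b^{-1}(\Lambda p)\,A\,b(p),
\end{equation}
where $b(p)$ is the standard boost. A rotation only conjugates the spin density matrix, so it is enough to consider the boosts $A=\exp(-\frac{\beta}{2}\hat v\cdot\sigma)$, where $\hat v$ is a unit vector. We label momenta and observers by points of the open unit ball (cf. \cite{RS,U}),
\begin{equation}
y=\frac{\vec p}{p^0+m},\qquad v=\hat v\tanh\frac{\beta}{2},\qquad \gamma=\cosh\beta=\frac{1+v^2}{1-v^2}.
\end{equation}
In these variables the Wigner matrix, eq. (12) of \cite{GKM}, is
\begin{equation}
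w=\frac{1-v\cdot y+i(y\times v)\cdot\sigma}{\sqrt{1-2v\cdot y+v^2y^2}}
=\frac{1-(v\cdot\sigma)(y\cdot\sigma)}{\sqrt{1-2v\cdot y+v^2y^2}}. \label{w}
\end{equation}
Define the matrix density $F\geq0$ by $F(y)\,d^3y=a(p)a^+(p)\,d^3\vec p/2p^0$, and put $F=0$ outside the ball. For a mixed state take the corresponding convex combination. The momentum distribution is $\Tr F$, and the observer $v$ finds the spin density matrix
\begin{equation}
\rho(v)=\int d^3y\;D(w)F(y)D(w)^+ . \label{rho}
\end{equation}
The state is totally unpolarized for this observer if $\rho(v)={\bf 1}/N$.

The Wigner matrix (\ref{w}) has two properties that we need.\\
(i) It is real analytic in $v$, uniformly in $|y|\leq1$. Hence $\rho(v)$ is real analytic in the ball.\\
(ii) For $v\neq0$ put $x=v/v^2$ and $r=x-y$, so that $|x|>1$. Then $w=(\hat v\cdot\sigma)(\hat r\cdot\sigma)$ is a product of two half-turns, and the Wigner rotation is
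\begin{equation}
R=I(v)\,I(r),\qquad I_{ab}(r)=\delta_{ab}-\frac{2r_ar_b}{r^2}. \label{R}
\end{equation}
The first factor does not depend on the momentum, and the second depends only on $x-y$.

Let us now expand in multipoles. A vector $\zeta\in\mathbb C^3$ is called null if $\zeta\cdot\zeta=0$. The matrices $(\zeta\cdot J)^L$, with $\zeta$ null and $L=1,\dots,2j$, span the traceless matrices. Let $t_L^{a_1\dots a_L}(y)$ be the symmetric traceless part of $\Tr(F(y)J_{a_1}\cdots J_{a_L})$. Since $D(w)^+J_aD(w)=R_{ab}J_b$, eqs. (\ref{rho}) and (\ref{R}) give
\begin{equation}
\Tr\Big[\rho(v)\big(I(v)\zeta\cdot J\big)^L\Big]=\int d^3y\;t_L^{a_1\dots a_L}(y)\,(I(r)\zeta)_{a_1}\cdots(I(r)\zeta)_{a_L}. \label{mult}
\end{equation}
The kernel is a total derivative. Namely, for null $z$ and $\zeta$,
\begin{equation}
\big(z\cdot I(r)\zeta\big)^L=\frac{(z\cdot\partial)^{L-1}\,z\cdot W(r)}{(L-1)!},\qquad W(r)=(\zeta\cdot r)^{L-1}I(r)\zeta. \label{id}
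\end{equation}
To see this, restrict $\alpha=\zeta\cdot r$ and $q=r^2$ to a line $r+sz$. Both are affine in $s$, so $\alpha'q-\alpha q'$ is constant, and $z\cdot I\zeta=(\alpha'q-\alpha q')/q$. Dividing $\alpha^n$ by $q$ with remainder, one finds
\[
\frac{d^n}{ds^n}\,\frac{\alpha^n}{q}=n!\,\frac{(\alpha'q-\alpha q')^n}{q^{n+1}} .
\]
Taking $n=L-1$ and multiplying by the constant $\alpha'q-\alpha q'$ gives (\ref{id}).

The tensors $z^{\otimes L}$ with null $z$ span the symmetric traceless tensors. Therefore (\ref{mult}) and (\ref{id}) yield the general formula
\begin{equation}
\Tr\Big[\rho(v)\big(I(v)\zeta\cdot J\big)^L\Big]=\frac{(M_L^a*W_a)(x)}{(L-1)!},\qquad
M_L^a=\partial_{a_1}\cdots\partial_{a_{L-1}}t_L^{a_1\dots a_{L-1}a}. \label{main}
\end{equation}
Here $*$ is convolution, and the derivatives are taken in the sense of distributions on the whole of $\mathbb R^3$. Thus $M_L$ is supported in the closed unit ball. Of the $2L+1$ components of each multipole density, only one vector field enters.

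The kernel in (\ref{mult}) is of the type met in conformal field theory, where the corresponding degeneracy is known as partial conservation \cite{DNW,BEH}. Here, however, the convolution is observed only outside the ball, and we must show that nothing more is lost. The argument is modelled on the uniqueness theorem for Riesz potentials \cite{Ri}.

Let $X(y)$ be an integrable field of traceless Hermitian matrices which vanishes outside the ball. Call $X$ \emph{invisible} if the integral (\ref{rho}), with $X$ in place of $F$, vanishes for all $v$. Two states have the same spin density matrix in all frames exactly when the traceless parts of their densities differ by an invisible field. Our criterion is as follows.

\medskip
\noindent{\bf (A)} \emph{The following conditions are equivalent:\\
(a) $X$ is invisible;\\
(b) the integral (\ref{rho}) for $X$ vanishes on a set of $v$ of positive measure;\\
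(c) the fields $M_1,\dots,M_{2j}$ built from $X$ vanish;\\
(d) for every $k\neq0$ the Fourier transform $\tilde X(k)$, written in the eigenbasis $|\mu\rangle$, $\mu=-j,\dots,j$, of $\hat k\cdot J$, satisfies}
\begin{equation}
\langle\mu|\tilde X(k)|\mu'\rangle=0\qquad\mbox{\emph{for}}\quad|\mu-\mu'|\leq1. \label{tri}
\end{equation}

Property (i) shows that (a) and (b) are equivalent, and (c) implies (a) by (\ref{main}) and continuity at $v=0$. Assume (a), fix $L$ and write $M=M_L$. Then $M^a*W_a=0$ for $|x|>1$ and all null $\zeta$. We have
\begin{equation}
W=-\frac{2H(r)}{r^2}+\frac{(\zeta\cdot r)^{L-1}\zeta}{2L+1},\qquad
H(r)=(\zeta\cdot r)^Lr-\frac{L\,r^2}{2L+1}(\zeta\cdot r)^{L-1}\zeta .
\end{equation}
The second term of $W$ is harmonic. The components of $H$ are harmonic and homogeneous of degree $L+1$, so
\begin{equation}
\Delta\big(H|r|^{-s}\big)=s(s-2L-3)\,H|r|^{-s-2}.
\end{equation}
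The coefficient does not vanish for even $s>0$. Applying the Laplacian in $x$ repeatedly, we get $M^a*(H_a|r|^{-2n})=0$ for $|x|>1$ and all $n\geq2$.

Fix $x$ with $|x|>1$. For $y$ in a small neighbourhood of the closed ball, $|r|^{-2}$ stays in a compact subinterval of $(0,\infty)$. By the Weierstrass theorem, $e^{-r^2}$ is there a limit of linear combinations of the powers $|r|^{-2n}$, $n\geq2$, together with any finite number of derivatives. Hence $M^a*(H_ae^{-r^2})$ vanishes for $|x|>1$. This function is real analytic on $\mathbb R^3$, so it vanishes everywhere. As $H$ is harmonic and homogeneous, the Fourier transform of $He^{-r^2}$ is a nonzero multiple of $H(k)e^{-k^2/4}$. We obtain
\begin{equation}
(\zeta\cdot k)^{L-1}\;\zeta\cdot\Big[k\,(k\cdot\tilde M)-\frac{L}{2L+1}\,k^2\tilde M\Big]=0 .
\end{equation}
For $k\neq0$ the null vectors with $\zeta\cdot k\neq0$ span $\mathbb C^3$, so the bracket vanishes. Since $0<L/(2L+1)<1$, this forces $\tilde M=0$, which is (c).

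It remains to compare (c) with (d). Choose the third axis along $k$. The condition $\tilde M_L(k)=0$ says that $\tilde t_L^{\,3\dots3a}(k)=0$ for $a=1,2,3$. In other words, $\tilde X(k)$ has zero trace against the three rank-$L$ tensor operators of weights $0,\pm1$. For $L=1,\dots,2j$ these are $6j$ linearly independent traceless tridiagonal matrices, and so they form a basis of such matrices. Since $\tilde X(k)$ is traceless, this is (\ref{tri}), and (A) is proved.

Let us apply (A) to spin one-half. Write $F=\frac12(f+s\cdot\sigma)$. Only $L=1$ occurs, and $M_1=s/2$, so the observers determine $s(y)$ almost everywhere. For a pure state $f=|s|$, and then $F$ itself is determined. We conclude:

\medskip
\noindent{\bf (B)} \emph{For $j=\frac12$, two pure states have the same Bloch vector on a set of observers of positive measure if and only if their wave functions differ by a momentum-dependent phase. Every pure state has a nonzero Bloch vector for almost every observer.}
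\medskip

The determination is exact but not stable. Take $s=f(y)(\cos ny_1,\sin ny_1,0)$, with $f$ smooth and compactly supported in the ball. On the support of $f$ the $y$-derivatives of $w$ are bounded uniformly in $v$, so an integration by parts shows that the Bloch vector is $O(1/n)$ in all frames. The difference between $j=\frac12$ and $j\geq1$ found below therefore concerns exact depolarization.

Let us now return to the problem of \cite{GKM}. Suppose that in the initial frame the spin density matrix is $|e\rangle\langle e|$, where $|e\rangle$ has the maximal spin projection $j$ along the unit vector $e$. For $j=\frac12$ this is the general pure spin state.

We use the quadrature rule on $[-1,1]$ whose nodes are the zeros of the Legendre polynomial $P_{j+1/2}$ if $j$ is half-integer (Gauss), and the point $1$ together with the zeros of the Jacobi polynomial $P_j^{(1,0)}$ if $j$ is integer (Radau). Its weights are positive and it is exact for polynomials of degree at most $2j$ \cite{Ga}. Let $\tau_j$ be its smallest node. The same nodes govern the covering radius of spherical designs \cite{FL}, and we borrow the test polynomial used in such bounds.

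\medskip
\noindent{\bf (C)} \emph{A boost with Lorentz factor $\gamma$ makes this spin state totally unpolarized, for a suitable wave packet and a suitable direction of the boost, if and only if}
\begin{equation}
\gamma>\gamma_j=\frac{3-\tau_j}{1+\tau_j}. \label{thr}
\end{equation}
\emph{The packet can be chosen continuous and of bounded energy. In particular, $\gamma_{1/2}=3$, $\gamma_1=5$ and $\gamma_{3/2}=5+2\sqrt3$.}
\medskip

Since $F\geq0$ and its integral has rank one, $F=f(y)|e\rangle\langle e|$ for some probability density $f$. Hence $\rho(v)=\int d^3y\,f\,|Re\rangle\langle Re|$. For null $\zeta$ and $L\leq2j$,
\[
\langle e|(\zeta\cdot J)^L|e\rangle=\frac{(2j)!}{2^L(2j-L)!}\,(\zeta\cdot e)^L .
\]
So $\rho(v)={\bf 1}/N$ exactly when all spherical harmonics of degrees $1,\dots,2j$ of the vector $Re$ have zero average. With $\tau(y)=e\cdot Re$ this implies
\begin{equation}
\int d^3y\,f(y)\,P(\tau(y))=\frac12\int_{-1}^1P(\tau)\,d\tau\qquad\mbox{whenever }\deg P\leq2j. \label{mom}
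\end{equation}
If $v$ is parallel to $e$ and $f$ is axially symmetric about $e$, then (\ref{mom}) is also sufficient.

Let $v\neq0$ and let $\vartheta$ be the angle between $v$ and $y$. By (\ref{w}), the Wigner angle $\Omega$ satisfies $\Omega/2=|\arg(1-|v||y|e^{i\vartheta})|$. As $y$ runs over the ball, $\sin(\Omega/2)$ fills the interval $[0,|v|)$. Therefore
\begin{equation}
\tau(y)\geq\cos\Omega>1-2v^2=\frac{3-\gamma}{1+\gamma}\equiv\tau_{\min}.
\end{equation}
For $v$ parallel to $e$ we have $\tau=\cos\Omega$, and $\tau$ fills $(\tau_{\min},1]$. Condition (\ref{thr}) is the inequality $\tau_{\min}<\tau_j$.

Suppose first that $\tau_{\min}\geq\tau_j$. Let $P$ have a simple zero at $\tau_j$, a double zero at every other node in $(-1,1)$, and a simple zero at $1$ if $j$ is integer. Then $\deg P=2j$, and the right-hand side of (\ref{mom}) vanishes by the quadrature rule. Choose the sign so that $P\geq0$ on $[\tau_j,1]$. The function $\tau(y)$ is real analytic. It is not constant, because $\tau(0)=1$, while $\tau(y)<1$ if $y\times v$ is nonzero and not parallel to $e$. Thus $P(\tau(y))>0$ almost everywhere, and (\ref{mom}) fails.

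Suppose next that $\tau_{\min}<\tau_j$, and take $v$ parallel to $e$. Let $f$ run over the continuous, axially symmetric probability densities with compact support in the ball. The vectors with components $\int d^3y\,fP_L(\tau)$, $L=1,\dots,2j$, form a convex set, and we must show that it contains the origin. If it does not, separation gives a nonzero polynomial $P=\sum_{L=1}^{2j}c_LP_L$ whose average is nonnegative for every such $f$. Then $P\geq0$ on $(\tau_{\min},1]$, which contains all the nodes. But $\int_{-1}^1P\,d\tau=0$ and the weights are positive. So $P$ vanishes at every node, and to second order at every node other than $1$. This makes $2j+1$ zeros, a contradiction, and (C) follows.

For spin one-half the threshold speed is $2\sqrt2/3$ of the speed of light. Momenta perpendicular to the boost, as used in \cite{GKM}, always give $\Omega<\pi/2$, which explains why the polarization vanishes there only in a limit.

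Let us finally ask for depolarization in all frames at once. The spin density matrix is then, of course, pure in no frame; it is the state of the particle that we require to be pure.

\medskip
\noindent{\bf (D)} \emph{Let $j\geq1$ and let $O$ be any nonempty open set of momenta. There is a normalized wave function, vanishing outside $O$, such that}
\begin{equation}
\rho(v)=\frac{{\bf 1}}{2j+1}\qquad\mbox{\emph{for every inertial observer.}} \label{all}
\end{equation}
\emph{For $j=1$ one can moreover prescribe the momentum distribution $\Tr F$ to be any bounded continuous probability density on the ball.}
\medskip

By (B), no such state exists for $j=\frac12$. To prove (D) we need an invisible field which is, at almost every point, the traceless part of a nonnegative matrix of rank at most one. We construct it by convex integration (see e.g. \cite{MS}), exploiting the freedom of concentrations under differential constraints \cite{KK,AR,KR}. One external result is used, Theorem 1.1 of Kirchheim and Kristensen \cite{KK}, in the following form.

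\emph{Let $\Gamma$ be a spanning subset of a finite-dimensional real vector space $\mathcal V$, closed under multiplication by real numbers. Let $h:\mathcal V\to\mathbb R$ be positively homogeneous of degree one and convex along every line whose direction lies in $\Gamma$. Then for each $Z\in\Gamma$ there is a linear function $\ell\leq h$ with $\ell(Z)=h(Z)$.}

We begin with a supply of invisible fields. For $\xi\in\mathbb R^3$ define operators on Hermitian matrices by
\begin{equation}
c(\xi)Z=-i[\xi\cdot J,Z],\qquad B(\xi)=c(\xi)\big(c(\xi)^2+\xi^2\big). \label{B}
\end{equation}
In the eigenbasis of $\hat\xi\cdot J$, the operator $B(\xi)$ multiplies the entry $(\mu,\mu')$ by $-i|\xi|^3\nu(1-\nu^2)$, where $\nu=\mu-\mu'$. This vanishes exactly for $|\nu|\leq1$. By (\ref{tri}), the field $B(\partial)\Psi$ is invisible for every smooth Hermitian $\Psi$ with compact support in the ball.

Put $\chi=(|j\rangle+|-j\rangle)/\sqrt2$ and $\Pi=\chi\chi^+-{\bf 1}/N$. Since $j\geq1$, we have $\chi^+J\chi=0$. Define the closed cone
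\begin{equation}
K=\{\,\lambda\,D(U)\,\Pi\,D(U)^+:\ \lambda\geq0,\ U\in SU(2)\,\}.
\end{equation}
Its real linear span $\mathcal V$ is rotation invariant and contains only multipoles with $L\geq2$. Let $\Gamma$ be the union of the subspaces $B(\xi)\mathcal V\subset\mathcal V$, $\xi\neq0$, and let $|\cdot|$ be the Hilbert--Schmidt norm. There are constants $C_1,C_2$ with the following properties.\\
(iii) Every $Z\in\mathcal V$ is a finite sum of elements $Y_i\in K$ with $\sum|Y_i|\leq C_1|Z|$. Indeed, the orbit of $\Pi$ has zero average by Schur's lemma. A linear function on $\mathcal V$ which is nonnegative on the orbit must therefore vanish, so $0$ is interior to the convex hull of the orbit.\\
(iv) Every $Z\in\mathcal V$ is a finite sum of elements $Z_i\in\Gamma$ with $\sum|Z_i|\leq C_2|Z|$. Indeed, each irreducible component of $\mathcal V$ contains the weights $\nu=\pm2$, so it meets $\Gamma$ nontrivially. The span of $\Gamma$ is invariant and hence equals $\mathcal V$, and we may choose a basis from $\Gamma$.

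For an open set $S\subset\mathbb R^3$, let $\mathcal T(S)$ be the space of fields $B(\partial)\Psi$ with $\Psi\in C_c^\infty(S;\mathcal V)$. These fields have zero integral, and they keep their form under translations and dilations of $y$. They include localized plane waves. Let $Z=B(\xi)Z'$, let $\eta\in C_c^\infty(S)$, and let $\theta$ be smooth, of period one and of mean zero. Choose a periodic $\Theta$ with $\Theta'''=\theta$. Then, uniformly in $y$,
\begin{equation}
B(\partial)\big[n^{-3}\eta(y)\,\Theta(n\xi\cdot y)\,Z'\big]=\eta(y)\,\theta(n\xi\cdot y)\,Z+O(1/n). \label{pw}
\end{equation}

Let $d(Z)$ be the distance from $Z$ to $K$, and let $Q$ be the open unit cube. The main step is to find a constant $C$ such that for every $Z_0\in\mathcal V$ some $\varphi\in\mathcal T(Q)$ satisfies
\begin{equation}
\int_Qd(Z_0+\varphi)\leq\frac14\,d(Z_0),\qquad\int_Q|\varphi|\leq C\,d(Z_0). \label{step}
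\end{equation}
We may assume $d(Z_0)>0$. Let $Y\in K$ be a point nearest to $Z_0$, put $\epsilon=1/(8C_1C_2)$, and define
\begin{equation}
G(Z)=d(Z)+\epsilon|Z-Y|,\qquad g(Z)=\inf_{\varphi\in\mathcal T(Q)}\int_QG(Z+\varphi).
\end{equation}
Both functions are Lipschitz, $0\leq g\leq G$, and $g(Y)=0$.

For every $\varphi\in\mathcal T(Q)$ we have $g(Z)\leq\int_Qg(Z+\varphi)$. To check this, divide $Q$ into small cubes on which $\varphi$ is almost constant, and add to $\varphi$ in each of them a rescaled almost minimizer for the central value of $Z+\varphi$. The sum belongs to $\mathcal T(Q)$, and the errors tend to zero with the size of the cubes. Now insert the plane waves (\ref{pw}) in this inequality and let $n\to\infty$. Then let $\eta$ tend to $1$ and $\theta$ to a square wave with values $\pm1$. The result is $2g(Z)\leq g(Z+E)+g(Z-E)$ for all $E\in\Gamma$. Thus $g$ is convex along the directions in $\Gamma$.

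The function $h(Z)=\limsup_{s\to\infty}g(sZ)/s$ inherits this convexity. It is positively homogeneous and obeys $0\leq h(Z)\leq d(Z)+\epsilon|Z|$. Take $E\in\Gamma$, decompose it as in (iii), and let $\ell$ be the linear function which the theorem of Kirchheim and Kristensen provides at $E$. Then
\begin{equation}
h(E)=\sum_i\ell(Y_i)\leq\sum_ih(Y_i)\leq\epsilon C_1|E|.
\end{equation}
By convexity along $E$, we have $g(Z+E)-g(Z)\leq(g(Z+sE)-g(Z))/s$ for all $Z$ and all $s\geq1$. Since $g$ is Lipschitz, letting $s\to\infty$ gives $g(Z+E)\leq g(Z)+h(E)$. Decomposing $Z_0-Y$ as in (iv) and using this bound once for each term, we find
\begin{equation}
g(Z_0)\leq g(Y)+\epsilon C_1C_2|Z_0-Y|=\frac18\,d(Z_0).
\end{equation}
So some $\varphi\in\mathcal T(Q)$ has $\int_QG(Z_0+\varphi)\leq d(Z_0)/4$. This proves (\ref{step}) with $C=1+1/(4\epsilon)$.

We now iterate. Regard $O$ as a subset of the ball and start with any nonzero $X_0\in\mathcal T(O)$. Given $X_n\in\mathcal T(O)$, put $\delta_n=\int d(X_n)$. If $\delta_n=0$, set $X_{n+1}=X_n$. Otherwise cover the support of $X_n$ by cubes of a fine lattice, all contained in $O$. In each cube add the rescaled field (\ref{step}) belonging to the central value of $X_n$. For a sufficiently fine lattice the resulting $X_{n+1}\in\mathcal T(O)$ satisfies
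\begin{gather}
\delta_{n+1}\leq\frac12\delta_n,\qquad\int|X_{n+1}-X_n|\leq2C\delta_n, \label{it1}\\
\Big|\int\Tr\big[X_0(X_{n+1}-X_n)\big]\Big|\leq2^{-n-2}\int|X_0|^2. \label{it2}
\end{gather}
The bounds (\ref{it1}) follow from (\ref{step}) and the uniform continuity of $X_n$. For (\ref{it2}), note that the added field has zero integral over each cube, so the left-hand side is at most $2C\delta_n$ times the largest oscillation of $X_0$ on a cube.

By (\ref{it1}), $X_n$ converges in $L^1$ to a field $X$ which vanishes outside $O$ and takes values in $K$ almost everywhere. It is invisible, because $D(w)$ is unitary and so invisibility passes to $L^1$ limits. It is nonzero, because (\ref{it2}) gives $\int\Tr(X_0X)\geq\frac12\int|X_0|^2$. Put $f=|X|/|\Pi|$ and rescale $X$ so that $\int f=1$. By the definition of $K$,
\begin{equation}
F=X+\frac{f}{N}\,{\bf 1}
\end{equation}
is nonnegative, has trace $f$ and has rank at most one. Its first nonzero column, suitably normalized at each point, gives a measurable wave function $a(p)$ with density $F$. Since $X$ is invisible, this wave function satisfies (\ref{all}).

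It remains to prescribe the momentum distribution $f$ for $j=1$. Here we use the method of points of continuity \cite{Ki,DS}. In the Cartesian basis $\mathcal V$ consists of the real symmetric traceless matrices, and $B(\xi)\mathcal V$ of those which annihilate $\xi$. Let $O=\{f>0\}$, and let $\mathcal U$ be the set of $X\in\mathcal T(O)$ for which $X+\frac f3{\bf 1}$ is positive definite on $O$. It contains $0$, and its elements obey $|X|\leq f$. Its weak closure in $L^2$ is therefore compact and metrizable, and consists of invisible fields with $X+\frac f3{\bf 1}\geq0$. The $L^2$ norm is weakly lower semicontinuous, so by Baire's theorem it has a point of continuity $X_*$ on this closure. Choose $X_n\in\mathcal U$ converging weakly to $X_*$. The norms then converge, so the convergence is strong.

Let $\lambda_n(y)$ be the middle eigenvalue of $X_n+\frac f3{\bf 1}$. Take finitely many disjoint small closed cubes in $O$ which carry most of $\int\lambda_n^2$. At the centre of each, let $e_1,e_2,e_3$ be orthonormal eigenvectors, ordered by decreasing eigenvalue. Add in that cube a plane wave (\ref{pw}) with $\xi=e_3$, $\theta(s)=\sin2\pi s$, a cutoff $0\leq\eta\leq1$ and amplitude
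\[
Z=\frac{\lambda_n}{2}\,(e_1e_1^T-e_2e_2^T),
\]
where $\lambda_n$ is taken at the centre. Adding $sZ$ with $|s|\leq1$ lowers the smallest eigenvalue of the central matrix by at most one half of its value. So positivity is preserved if the cubes are small and the frequency is high.

The mean square of the wave is $\lambda_n^2/4$, and the wave tends weakly to zero as the frequency grows. We can therefore choose the total perturbation $\varphi_n$ so that $X_n+\varphi_n\in\mathcal U$, $\varphi_n\to0$ weakly, and $\int|\varphi_n|^2\geq\frac18\int\lambda_n^2$. Continuity of the norm at $X_*$ forces $X_n+\varphi_n\to X_*$ strongly, and hence $\int\lambda_n^2\to0$. The middle eigenvalue of the nonnegative matrix $F=X_*+\frac f3{\bf 1}$ thus vanishes almost everywhere. So $F$ has rank at most one and trace $f$, which completes the proof of (D).

We conclude that the spin of a pure state can be hidden completely from all inertial observers precisely when $j\geq1$. The set $O$ is arbitrary, so the particle may be as nonrelativistic as we please, and for spin one its momentum distribution may be Gaussian. Free evolution changes $a(p)$ only by a phase, so (\ref{all}) holds at all times. The wave functions constructed here are square integrable but need not be continuous; we do not know whether smooth ones exist.

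\end{document}
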